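\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Widder's theorem for nonlocal diffusion]{A short proof of Widder's theorem for the heat equation with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrios, Peral, Soria and Valdinoci according to which a non-negative {\it strong solution} of
$$
u_t+(-\Delta)^{\alpha/2}u=0\quad\mbox{in }\R^n\times(0,T),\quad 0<\alpha<2,
$$
is the convolution of its initial value with the fractional heat kernel. Both inequalities in this identity follow from one local estimate, obtained by evaluating the equation at a maximum point. Weak solutions, duality and regularity theory are not used.
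\end{abstract}

\maketitle

\section{Introduction}

A solution of the heat equation in the whole space need not be determined by its initial value. Widder \cite{W} discovered that the physical requirement of a non-negative temperature removes this ambiguity:

\smallskip
{\it A non-negative classical solution of $u_t=\Delta u$, continuous up to $t=0$, is the convolution of $u(\cdot,0)$ with the Gaussian kernel.}
\smallskip

Barrios, Peral, Soria and Valdinoci \cite{BPSV} proved the corresponding statement for the {\it nonlocal heat equation}
\begin{equation}\label{eq}
u_t+(-\Delta)^{\alpha/2}u=0\quad\mbox{in }\R^n\times(0,T),\quad 0<\alpha<2,
\end{equation}
whose kernel is
$$
P_t(x)=\frac1{t^{n/\alpha}}P\Big(\frac{x}{t^{1/\alpha}}\Big),\qquad
P(x):=\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi-|\xi|^\alpha}\,d\xi.
$$
(The factor $(2\pi)^{-n}$, not displayed in the arXiv version of \cite{BPSV}, gives $P$ unit mass.) The purpose of this note is to prove their theorem, under the same hypotheses, by a direct pointwise argument.

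\subsection*{Strong solutions}
Throughout the paper $p:=n+\alpha$, $\sigma$ is the measure of the unit sphere of $\R^n$, $w^+:=\max\{w,0\}$, and
$$
C(n,\alpha):=\Big(\int_{\R^n}\frac{1-\cos h_1}{|h|^{p}}\,dh\Big)^{-1}.
$$
The notion of solution is the one in \cite{BPSV}.

\begin{definition}
A function $u$ is a strong solution of \eqref{eq} if $u$ is continuous in $\R^n\times[0,T)$, $u_t$ is continuous in $\R^n\times(0,T)$, and at each point of $\R^n\times(0,T)$
\begin{equation}\label{pv}
u_t(x,t)=C(n,\alpha)\lim_{\varepsilon\to0}\int_{\varepsilon<|h|<1/\varepsilon}\frac{u(x+h,t)-u(x,t)}{|h|^{p}}\,dh.
\end{equation}
\end{definition}

No growth condition is imposed, no smoothness in $x$ is assumed, and the limit need not be uniform or absolutely convergent. Strong solutions are preserved by linear combinations, by translations in space and, on a shorter interval, by forward translations in time.

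\begin{theorem}[\cite{BPSV}]\label{MAIN}
Every strong solution $u\ge0$ of \eqref{eq} satisfies
$$
u(x,t)=\int_{\R^n}P_t(x-y)\,u(y,0)\,dy\quad\mbox{for all }(x,t)\in\R^n\times(0,T).
$$
\end{theorem}

The proof in \cite{BPSV} starts with a maximum principle, which gives $u\ge P_t*u(\cdot,0)$ and hence a weighted integrability of $u$. The reverse inequality is the hard one. It is reached by viewing $u$ as a weak solution and proving uniqueness of weak solutions by duality, with a cutoff error that is estimated over six regions of $\R^n\times\R^n$. Bonforte, Sire and V\'azquez \cite{BSV} treat very weak solutions with measures as data, reusing those estimates. Gonz\'alvez, Quir\'os, Soria and Vondra\v{c}ek \cite{GQSV} extend the theory to L\'evy operators. They also reduce classical solutions to very weak ones, under an additional integrability hypothesis on the second differences of $u$.

We keep from \cite{BPSV} the approximation by compactly supported data and the way in which integrability is read off from the lower bound. The maximum principle, the passage to weak solutions and the duality argument are all replaced by Lemma~\ref{key} below, used once with each sign.

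That lemma belongs to the family of local upper bounds for subsolutions. Touching with a barrier that blows up at the boundary of a ball is the method of Caffarelli and Silvestre \cite[Theorem 5.1]{CS} and, for parabolic equations, of Chang-Lara and D\'avila \cite[Lemma 6.1]{CD}, who combine it with a measure estimate. For energy solutions, bounds with a tail that is only integrable in time are due to Kassmann and Weidner \cite{KW}. None of these results is used here. Since we do not need constants that are uniform as $\alpha\to2$, the term $-u(x,t)$ in \eqref{pv} can do the work of the measure estimate. Since we start at $t=0$, the resulting bound tends to zero as the ball grows, and this is what yields the representation.

Section~\ref{local} contains the local estimate and Section~\ref{repr} the proof of Theorem~\ref{MAIN}. The only facts we quote are the classical properties \eqref{P} of the kernel. Section~\ref{further}, which is not needed for the proof, shows that even the decay rate in \eqref{P} can be dispensed with.

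\section{A local estimate for strong solutions}\label{local}

\begin{lemma}\label{key}
There is $C_0=C_0(n,\alpha)$ with the following property. If $w$ is a strong solution of \eqref{eq}, of any sign, and $w(\cdot,0)\le0$ in $B_R$, then
\begin{equation}\label{est}
w(0,t)\le C_0\int_0^t\int_{\R^n}\frac{w^+(y,s)}{(R+|y|)^{p}}\,dy\,ds\quad\mbox{for all }t\in(0,T).
\end{equation}
\end{lemma}

\begin{proof}
Set
$$
d(y):=1-\frac{|y|^2}{R^2},\qquad M(t):=\max_{|y|\le R}\,d(y)^p\,w(y,t).
$$
Then $M\ge0$, $M(0)=0$ and $w(0,t)\le M(t)$. Moreover $M$ is continuous in $[0,T)$, and it is locally Lipschitz in $(0,T)$ because $w_t$ is continuous. So it suffices to prove that
\begin{equation}\label{goal}
M'(t)\le C_0\int_{\R^n}\frac{w^+(y,t)}{(R+|y|)^{p}}\,dy
\end{equation}
at every $t\in(0,T)$ where $M$ is differentiable. If $M(t)=0$, then $M'(t)=0$ and \eqref{goal} holds. Otherwise the maximum is attained at some $x\in B_R$ with $w(x,t)>0$. The function $M-d(x)^pw(x,\cdot)$ is non-negative and vanishes at $t$, so
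\begin{equation}\label{env}
M'(t)=d(x)^p\,w_t(x,t).
\end{equation}
We now drop $t$ from the notation, and split the integral in \eqref{pv} at the radius
$$
r:=\theta R\,d(x),
$$
where $\theta\in(0,1/4]$ is to be chosen.

Let $|h|\le r$. Since $R-|x|\ge R\,d(x)/2$ and $|\nabla d|\le2/R$ in $B_R$, we have $x+h\in B_R$ and $d(x+h)\ge d(x)/2$. In $B_R$ we have $w\le M d^{-p}$, with equality at $x$, and
$$
D^2(d^{-p})=p(p+1)\,d^{-p-2}\,\nabla d\otimes\nabla d+2pR^{-2}d^{-p-1}I\le(4p^2+6p)\,R^{-2}d^{-p-2}I.
$$
Taylor's formula for $d^{-p}$ thus gives, with $A:=2^{p+2}(4p^2+6p)$,
$$
w(x+h)+w(x-h)-2w(x)\le \frac{A\,M\,|h|^2}{R^2d(x)^{p+2}}=A\theta^2\,w(x)\,\frac{|h|^2}{r^2}.
$$
By the symmetry $h\mapsto-h$, for small $\varepsilon$ we obtain
$$
\int_{\varepsilon<|h|\le r}\frac{w(x+h)-w(x)}{|h|^p}\,dh\le\frac{A\theta^2}{2(2-\alpha)}\,\sigma r^{-\alpha}\,w(x).
$$
The remaining part satisfies
$$
\int_{r<|h|<1/\varepsilon}\frac{w(x+h)-w(x)}{|h|^p}\,dh\le\int_{|h|>r}\frac{w^+(x+h)}{|h|^p}\,dh-\frac1\alpha\,\sigma\,(r^{-\alpha}-\varepsilon^\alpha)\,w(x).
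$$
Fix $\theta=\theta(n,\alpha)$ so small that $\frac{A\theta^2}{2(2-\alpha)}\le\frac1\alpha$. When we add the two inequalities and let $\varepsilon\to0$, the terms containing $w(x)$ have a non-positive sum. Hence, by \eqref{pv} and \eqref{env},
$$
M'\le C(n,\alpha)\int_{|h|>r}\Big(\frac{d(x)}{|h|}\Big)^p\,w^+(x+h)\,dh.
$$
Finally, for $|h|>r$,
$$
R+|x+h|\le2R+|h|\le\frac{3|h|}{\theta\,d(x)}.
$$
This proves \eqref{goal} with $C_0=(3/\theta)^p\,C(n,\alpha)$.
\end{proof}

\section{Representation of strong positive solutions}\label{repr}

We recall that $P$ is an even, continuous and positive probability density, and that $|y|^pP(y)$ has a positive limit at infinity (Blumenthal and Getoor \cite[Theorem 2.1]{BG}). Thus, for each $\tau>0$ there is $c_\tau>0$ such that
\begin{equation}\label{P}
\int_{\R^n}P_\tau(y)\,dy=1,\qquad P_\tau(y)\ge\frac{c_\tau}{(1+|y|)^{p}}.
\end{equation}

If $f$ is continuous and compactly supported, then $P_t*f$ is a strong solution with initial value $f$. Indeed, continuity up to $t=0$ is clear from $P_t*f(x)=\int P(z)f(x-t^{1/\alpha}z)\,dz$. For $t>0$ we write
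$$
P_t*f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi-t|\xi|^\alpha}\hat f(\xi)\,d\xi .
$$
Both sides of \eqref{pv} can be computed under the integral sign, because $\hat f$ is bounded and $C(n,\alpha)\int_{\varepsilon<|h|<1/\varepsilon}(1-e^{ih\cdot\xi})|h|^{-p}\,dh$ is non-negative and increases to $|\xi|^\alpha$ as $\varepsilon\to0$.

In the rest of this section $u\ge0$ is a strong solution of \eqref{eq}. For $k\ge1$ we put
$$
f_k(y):=\min\{1,(k+1-|y|)^+\}\,u(y,0),\qquad v_k(\cdot,t):=P_t*f_k .
$$
Then $v_k$ is a strong solution, $0\le v_k\le\max f_k$, and $v_k$ increases to $P_t*u(\cdot,0)$ by monotone convergence.

\begin{lemma}\label{lower}
For every $t\in(0,T)$ we have $\displaystyle\int_{\R^n}P_t(y)\,u(y,0)\,dy\le u(0,t)$.
\end{lemma}

\begin{proof}
The function $w=v_k-u$ satisfies $w(\cdot,0)\le0$ in $\R^n$ and $w^+\le\max f_k$. By Lemma~\ref{key}, for every $R>0$,
$$
v_k(0,t)-u(0,t)\le C_0\,t\,\max f_k\int_{\R^n}\frac{dy}{(R+|y|)^p}.
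$$
The last integral is a constant multiple of $R^{-\alpha}$. Let $R\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{corollary}\label{integ}
For every $t\in(0,T)$ we have
\begin{equation}\label{L1}
\int_0^t\int_{\R^n}\frac{u(y,s)}{(1+|y|)^{p}}\,dy\,ds<\infty.
\end{equation}
\end{corollary}

\begin{proof}
Fix $\tau\in(0,T-t)$. For $s\in[0,t]$, \eqref{P} and Lemma~\ref{lower} applied to $u(\cdot,s+\cdot)$ give
\[
c_\tau\int_{\R^n}\frac{u(y,s)}{(1+|y|)^{p}}\,dy\le u(0,s+\tau)\le\max_{[0,t+\tau]}u(0,\cdot)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
After a translation we may take $x=0$. The function $w=u-v_k$ vanishes in $B_k$ at time zero, and $w^+\le u$. Lemma~\ref{key} with $R=k$ gives
$$
u(0,t)\le v_k(0,t)+C_0\int_0^t\int_{\R^n}\frac{u(y,s)}{(k+|y|)^{p}}\,dy\,ds.
$$
As $k\to\infty$ the double integral tends to zero, by \eqref{L1} and dominated convergence. Therefore $u(0,t)\le\int P_t(y)u(y,0)\,dy$, and Lemma~\ref{lower} is the opposite inequality.
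\end{proof}

\section{Further results}\label{further}

Apart from the positivity of $P_t$, the lower bound in \eqref{P} served only to prove \eqref{L1}. One can obtain \eqref{L1} from the equation alone, by touching $u$ from below as in the proofs of nonlocal weak Harnack inequalities (compare \cite{S} and \cite[Theorem 2.2]{RS}). With this variant, the proof of Theorem~\ref{MAIN} requires no estimate of the kernel, only that it is a probability density.

\begin{proof}[Second proof of Corollary \ref{integ}]
Choose $\rho>0$ with $u(0,s)\le\rho^2$ for $s\in[0,t]$, and set
$$
m(s):=\min_{|y|\le\rho}\big(u(y,s)+|y|^2\big).
$$
Then $0\le m\le\rho^2$ in $[0,t]$ and, since $u\ge0$, $m(s)$ is also the minimum over $\R^n$. As in the proof of Lemma~\ref{key}, $m$ is locally Lipschitz in $(0,t)$, and at a point of differentiability $m'(s)=u_t(x,s)$, where $x\in\overline{B_\rho}$ is a minimizer. At that point
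$$
u(x,s)\le\rho^2,\qquad u(x+h,s)+u(x-h,s)-2u(x,s)\ge-2|h|^2 .
$$
We split \eqref{pv} at $|h|=1$ and note that $1<|y-x|\le2|y|$ when $|y|>\rho+1$. This gives
$$
\frac{m'(s)}{C(n,\alpha)}\ge-\frac{\sigma}{2-\alpha}-\frac{\sigma\rho^2}{\alpha}+2^{-p}\int_{|y|>\rho+1}\frac{u(y,s)}{|y|^p}\,dy.
$$
The integral of $m'$ over any compact subinterval of $(0,t)$ is at most $\rho^2$, and $u$ is bounded in $\overline{B_{\rho+1}}\times[0,t]$. So \eqref{L1} follows by integration in $s$.
\end{proof}

\end{document}
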